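\documentclass{iopart}
\usepackage{iopams}
\usepackage{cite}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Prob}{\mathbb{P}}
\newcommand{\ath}{\mathop{\rm artanh}}
\newcommand{\one}{{\bf 1}}
\newcommand{\pf}{\noindent{\em Proof.} }
\newcommand{\done}{\hfill$\Box$\medskip}
\begin{document}

\paper{Exact late-time relaxation laws at a smeared phase transition}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
We determine how Ising magnets with planar defects relax in the tail of their smeared phase
transition. Earlier work predicted a power law $t^{-\psi}$ for any number $d_\bot$ of
uncorrelated directions but left $\psi$ open. For the local dynamic mean-field equations
with $d_\bot=1$, we prove that the magnetization relaxes with $\psi=3/2+3\kappa$ and that
the autocorrelation function of a plane decays with exponent $3\kappa$. Here $\kappa$ is
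the zero of a generalized Lyapunov exponent, and it vanishes at the clean critical point.
This holds at fixed temperature for continuous disorder. For binary disorder it holds after
averaging over an arbitrarily narrow temperature window, and this average cannot be omitted
in general. For $d_\bot\ge2$ we prove that the power law fails: the logarithms of both
quantities fall like $-(\ln t)^{d_\bot}$. Scaling arguments give corresponding predictions
for short-range interactions.
\end{abstract}

\section{Introduction}
\label{sec:intro}

The slowest degrees of freedom of a disordered magnet usually sit on rare, strongly coupled
regions. For point defects these regions are finite. They make the free energy singular
\cite{Griffiths} and lead to non-exponential relaxation, which is understood both from
optimal fluctuation arguments \cite{Randeria,Bray} and from rigorous bounds \cite{Cesi}.
Linear defects have stronger effects \cite{McCoyWu,Fisher}. With planar defects, a single
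rare region can order by itself. The transition is then smeared, and the magnetization has
a tail that extends to the clean critical temperature $T_c^0$ \cite{V03,SV04}.

Fendler, Sknepnek and Vojta \cite{FSV} studied the dynamics in this tail by summing over
independent islands. They predicted that a stretched exponential is followed by a power law
$t^{-\psi}$, for any number $d_\bot$ of uncorrelated directions, and they observed this
numerically in mean-field theory for $d_\bot=1$. Their method does not give $\psi$.
Monte Carlo simulations of the short-range model later supported the power law \cite{HKV},
and similar behavior occurs in the contact process with extended defects \cite{V04,DV05}
(see \cite{Review} for a review). To our knowledge, $\psi$ has so far only been fitted.

The islands are not quite independent. Those that have already ordered exert a small field
on all others. Vojta \cite{V03} noted that this field cuts off the divergence of the static
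susceptibility, and he found numerically that the distribution of the logarithm of the
local magnetization has an exponential tail. Similar competitions between exponentially
rare and exponentially weak effects govern weak links in one-dimensional condensates
\cite{VA} and persistence in the disordered contact process \cite{JK}, where a power law is
expected only in one dimension.

Here we show that this field decides the late-time dynamics. For the mean-field equations
of \cite{FSV} we obtain $\psi$ exactly for $d_\bot=1$, and we disprove the power law for
$d_\bot\ge2$. Section \ref{sec:model} defines the model and derives the static properties
that we need. Section \ref{sec:mf} states and proves the relaxation laws. Section
\ref{sec:scaling} extends them to short-range interactions by scaling arguments, which are
not rigorous. We conclude in section \ref{sec:concl}.

\section{The model and its static properties}
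\label{sec:model}

\subsection{Mean-field equations}

The planes are labeled by $x\in\mathbb{Z}^{d_\bot}$. Starting from $m_x(0)=1$, their
magnetizations obey
\begin{equation}
\dot m_x=-m_x+\tanh[(Km)_x/T],\qquad (Km)_x=J_xm_x+\sum_{y\sim x}m_y ,
\label{eq:mf}
\end{equation}
where the sum runs over nearest neighbors. For $d_\bot=1$ this is the model of \cite{FSV}.
The $J_x$ are independent and identically distributed, and their support has minimum
$c\in(0,1)$ and maximum 1. The disorder is {\em binary} if $J_x=c$ with probability $p$ and
$J_x=1$ (a clean site) otherwise. It is {\em continuous} if $J_x$ has a density that lies
between two positive constants on $[c,1]$. Throughout,
\begin{equation}
2d_\bot+c<T<T_c^0=2d_\bot+1 .
\label{eq:range}
\end{equation}
We write $K_\Lambda$ for the restriction of $K$ to a finite set $\Lambda$,
$\lambda_\Lambda$ for its largest eigenvalue, and $\one_x$ for the unit vector at $x$.
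The letters $A$ and $b$ denote positive constants that may change from line to line.

We use two standard facts. First, (\ref{eq:mf}) obeys the comparison principle. Thus $m(t)$
decreases to the largest solution $u$ of $Ku=T\ath u$. This solution dominates every
subsolution, increases with the couplings and decreases with $T$. Second, let $X$ be a
diagonal matrix minus $K_\Lambda$, with $\Lambda$ connected. If some $f>0$ satisfies
$Xf\ge0$ and $Xf\ne0$, then $X$ is positive definite and $X^{-1}$ has positive entries.
We refer to this consequence of the Perron--Frobenius theorem as the positivity criterion.

Choose $L$ and $\epsilon_0>0$ such that $1-\epsilon_0+2d_\bot\cos[\pi/(L+1)]>T$, and tile
the lattice with cubes of side $L$. Call a cube a {\em seed} if all its couplings are at
least $1-\epsilon_0$. A small multiple of the lowest sine mode of a seed is a subsolution,
so $u\ge a_0>0$ on all seeds. Seeds occur independently with positive probability, and
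$u_x\ge u_y/(2T)$ for neighbors. Hence $u_0<s$ requires a seed-free ball of radius of order
$|\ln s|$, and
\begin{equation}
\Prob(u_0<s)\le A\exp(-b|\ln s|^{d_\bot})\qquad(0<s<1).
\label{eq:utail}
\end{equation}

The Hessian of the free energy at $u$ is $M=\gamma-K$, where $\gamma$ is diagonal with
$\gamma_x=T/(1-u_x^2)\in[T,A]$. Expanding in powers of $u$ and using $T>2$ gives
\begin{equation}
Mu=T[u/(1-u^2)-\ath u]\ge u^3 .
\label{eq:Mu}
\end{equation}
The matrices $M_\Lambda^{-1}$ therefore have positive entries, which increase with
$\Lambda$ to a limit $G$. The local susceptibility is $\chi_x=G(x,x)$. If $f\ge0$ and
$Mf\ge\alpha\one_0$, then $f\ge\alpha G(\cdot,0)$. In particular,
\begin{equation}
G(\cdot,0)\le u/u_0^3,\qquad \chi_0\le u_0^{-2}.
\label{eq:Gbound}
\end{equation}

Small deviations from $u$ evolve with $\rme^{-tH}$, where $H=\gamma^{-1}M$. We study
\begin{equation}
\fl \Delta m(t)=\E[m_0(t)-u_0],\qquad C(t)=\E\, C_0(t),\qquad
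C_x(t)=T(\rme^{-tH}G)(x,x).
\label{eq:obs}
\end{equation}
Here $C_x(t)$ is the connected equilibrium autocorrelation function of the Gaussian
fluctuations of a plane magnetization, multiplied by the number of spins in the plane. We
take (\ref{eq:obs}) as its definition. Equivalently,
$C_x(t)=(1-u_x^2)\int_t^\infty\rme^{-t'H}(x,x)\,\rmd t'$. The integrand lies in $[0,1]$
because $\gamma^{1/2}H\gamma^{-1/2}$ is symmetric and non-negative. Thus $C_x(t)$ is
non-negative and decreasing, and
\begin{equation}
T\chi_x-t\le C_x(t)\le T\chi_x .
\label{eq:Cchi}
\end{equation}

\subsection{The exponent $\kappa$}

Let $d_\bot=1$. Define $Y_n$ by
\begin{equation}
Y_n=(T-J_n)Y_{n-1}-Y_{n-2},\qquad Y_0=1,\quad Y_{-1}=0,
\label{eq:Y}
\end{equation}
with the rule that the sequence is set to zero from its first non-positive term onwards.
Thus $Y_n=\det(T-K_{[1,n]})$ if this matrix is positive definite, and $Y_n=0$ otherwise.
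In the first case, $1/Y_n$ is the $(1,n)$ entry of the inverse. The variable $Y_n$ is
continuous and increasing in $T$, and decreasing in each coupling.

The determinant of a positive definite matrix is at most the product of the determinants of
its diagonal blocks (Fischer's inequality). Hence $Y_n\le T^n$, and $\E Y_n^q$ is
submultiplicative in $n$. This gives the generalized Lyapunov exponent
\begin{equation}
\Gamma(q)=\lim_{n\to\infty}\frac1n\ln\E Y_n^q=\inf_n\frac1n\ln\E Y_n^q ,
\label{eq:Gamma}
\end{equation}
where $\E Y_n^0$ means $\Prob(Y_n>0)$. The function $\Gamma$ is convex, and
$\Gamma(q)\le\Gamma(0)+q\ln T$. A seed in $[1,n]$ forces $Y_n=0$, so $\Gamma(0)<0$. If all
couplings are close to $c$, then $Y_n$ grows exponentially, so $\Gamma(q)\to\infty$ as
$q\to\infty$. There is therefore a unique $\kappa=\kappa(T)>0$ with
\begin{equation}
\Gamma(\kappa)=0 .
\label{eq:kappa}
\end{equation}
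This is an analog of Kesten's tail exponent for random recursions \cite{Kesten}.
The function $\kappa(T)$ is non-increasing. It is also right-continuous, because an
inequality $\E Y_n^q<1$ survives a small increase of $T$.

\begin{lemma}\label{lem:kappa}
As $T\uparrow T_c^0$, $\kappa\to0$. For binary disorder,
\begin{equation}
\ln\kappa=[\pi+o(1)]\,\ln(1-p)\,(T_c^0-T)^{-1/2}.
\label{eq:kappatail}
\end{equation}
\end{lemma}

\pf Take binary disorder and write $T=1+2\cos k$, so that $k^2\simeq T_c^0-T$. A clean run
of length $l=\lceil\pi/k\rceil$ forces $Y_l=0$. Thus $\Gamma(0)\le-(1-p)^l/l$ and
$\kappa\ge(1-p)^l/(l\ln3)$.

For the converse, set $k'=(1+\epsilon)k$, $T'=1+2\cos k'$ and
$l'=\lfloor(1-\epsilon)\pi/k'\rfloor$. By the positive correlation of decreasing events
\cite{Harris}, all clean runs in $[1,n]$ are shorter than $l'$ with probability at least
$[1-(1-p)^{l'}]^n$. On this event put $f=1$ on the defects, and
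$f_x=\cos[k'(x-x_c)]/\cos[k'(j+1)/2]$ on a run of length $j$ with center $x_c$. At the ends
of a run $f=1+O(k)$. For small $k$ the positivity criterion therefore applies to
$T'-K_{[1,n]}$, and $\|K_{[1,n]}\|\le T'$. The Neumann series gives
$1/Y_n\le(T'/T)^{n-1}/(T-T')$. Consequently $\kappa\ln(T/T')\le-\ln[1-(1-p)^{l'}]$. Since
$\epsilon$ is arbitrary, (\ref{eq:kappatail}) follows. Any other distribution is dominated
by a binary one, whose $\kappa$ is at least as large. \done

\subsection{Distribution of the local susceptibility}

We stay with $d_\bot=1$ and consider two ensembles.
\begin{itemize}
\item[(C)] The disorder is continuous and the temperature is fixed. We then write $T_+=T$.
\item[(W)] The disorder is binary, and $\E$ and $\Prob$ include a uniform average of $T$
over a window $[T_-,T_+]\subset(2+c,3)$ with $T_-<T_+$.
\end{itemize}

\begin{lemma}\label{lem:chi}
For any disorder, fixed $T$ and $0<q<\kappa(T)$, we have
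$\Prob(\chi_0\ge s)\le As^{-3q}$. In the ensembles {\rm(C)} and {\rm(W)}, for
$0<q<\kappa(T_+)$,
\begin{equation}
\Prob(\chi_0\ge s)\le As^{-1-3q}.
\label{eq:chitail}
\end{equation}
\end{lemma}

\pf Let $v$ be the largest stationary state of the chain with site 0 removed, and put
$v_0=0$. The fields $h^\pm=v_{\pm1}$ acting on site 0 are independent of each other and of
$J_0$. We first show that
\begin{equation}
\Prob(h^+\le h)\le Ah^q\qquad(q<\kappa(T)).
\label{eq:htail}
\end{equation}
Choose $T'>T$ with $q<\kappa(T')$, and $0<a<a_0$ with $T\ath a\le T'a$. Suppose
$v_1\le h<a$, and let $n$ be the first index with $v_{n+1}>a$. It is finite because seeds
exist. On $[1,n]$ we have $(T'-K_{[1,n]})v\ge a\one_n$. The positivity criterion gives
$Y_n(T')>0$ and $v_1\ge a/Y_n(T')$. Markov's inequality then yields
$\Prob(h^+\le h)\le(h/a)^q\sum_n\E Y_n(T')^q$, and the sum converges.

Next, convexity of $\ath$ gives $M(u-v)\ge Kv-T\ath v$ for every $v$ with $0\le v\le u$.
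For such $v$,
\begin{equation}
Kv-T\ath v\ge\alpha\one_0\quad\Longrightarrow\quad u_0-v_0\ge\alpha\chi_0 .
\label{eq:key}
\end{equation}
For the state with site 0 removed, $\alpha=h^++h^-$. Since $u_0\le\chi_0^{-1/2}$ by
(\ref{eq:Gbound}),
\begin{equation}
h^++h^-\le\chi_0^{-3/2}.
\label{eq:cutoff}
\end{equation}
Together with (\ref{eq:htail}), this proves the first claim.

The extra factor $1/s$ comes from a nonlinear version of Wegner's averaging argument
\cite{Wegner}. Let $s$ be large. Now let $v$ be the stationary state after lowering $J_0$
by $1/s$ in case (C), or after raising $T$ by $1/s$ in case (W). In both cases
(\ref{eq:key}) applies with $\alpha=v_0/s$. Thus $\chi_0\ge s$ implies
$\ln u_0-\ln v_0\ge\ln2$.

In case (W), replace $h^\pm$ by their smaller values at a fixed $T^*\in(T_+,3)$ with
$q<\kappa(T^*)$. The bound (\ref{eq:cutoff}) remains valid, and $h^\pm$ no longer depend on
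$T$. Integrate the non-negative quantity $\ln u_0-\ln v_0$ over $J_0$ or over $T$. It is the
difference between a function and its translate by $1/s$, and $h^+/6\le v_0\le u_0\le1$.
The integral is therefore at most $s^{-1}\ln(6/h^+)$. It follows that
\[
\fl \Prob(\chi_0\ge s)\le\frac As\,\E\left[\ln(6/h^+);\,h^+\le s^{-3/2}\right]
\Prob(h^-\le s^{-3/2})\le As^{-1-3q}\ln s .
\]
Starting from a slightly larger $q$ removes the logarithm. \done

\subsection{Critical islands for binary disorder}

Clean slabs have a discrete set of ordering temperatures. For binary disorder, it is thus
not obvious that critical islands exist at a given $T$. Call $T$ {\em resonant} if some
binary configuration admits a positive, exponentially decaying solution of $K\Phi=T\Phi$.
For a finite set $S$, let $\lambda(S)$ be the top of the spectrum of $K$ when $S$ is the set
of all clean sites. Define
\begin{equation}
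T_1=c+2\sqrt{1+(1-c)^2}<3 .
\label{eq:T1}
\end{equation}
For the value $c=0.2$ used in \cite{FSV}, $T_1\approx2.76$ lies below all temperatures
studied there.

\begin{lemma}\label{lem:res}
For $d_\bot=1$, every $T\in(T_1,3)$ is resonant. For any $d_\bot$, resonant temperatures of
the form $\lambda(S)$ are dense in $(T_1+2d_\bot-2,\,T_c^0)$.
\end{lemma}

\pf We use a greedy construction, as for expansions in non-integer bases. Write
$T-c=2\cosh\mu$. The condition $T>T_1$ means that $\eta=\sinh\mu-(1-c)>0$. Set $J_x=c$ for
$x\le0$ and $\Phi_x=\rme^{\mu x}$ for $x\le1$. The ratios $r_x=\Phi_{x+1}/\Phi_x$ must obey
$r_x=T-J_x-1/r_{x-1}$. For $x\ge1$ choose $J_x=1$ if this gives $r_x\ge\rme^{-\mu}$, and
$J_x=c$ otherwise.

By induction, $\rme^{-\mu}\le r_x\le T$. At a defect with $x\ge1$ we also have
$r_x<\rme^{-\mu}+1-c=\cosh\mu-\eta$. Each clean site lowers $r$ by at least $3-T$, so the
gaps between defects are bounded. The quantity
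$Q_x=\Phi_x^2+\Phi_{x+1}^2-(T-1)\Phi_x\Phi_{x+1}$ is comparable to $\Phi_x^2$ and satisfies
\[
Q_x-Q_{x-1}=(1-J_x)\Phi_x(\Phi_{x+1}-\Phi_{x-1}).
\]
It is conserved at clean sites. At a defect,
$\Phi_{x+1}-\Phi_{x-1}=2(r_x-\cosh\mu)\Phi_x\le-2\eta\Phi_x$, so $Q$ loses a fixed fraction
of its value. Hence $\Phi$ decays exponentially.

Let $S_n$ consist of the clean sites of this configuration in $[1,n]$. Then
$\lambda(S_n)\to T$, as one sees by using $\Phi$ both as a supersolution and as a trial
function. In higher dimensions, $\lambda(S_n\times[1,n']^{d_\bot-1})$ tends to
$\lambda(S_n)+2d_\bot-2$ as $n'\to\infty$. Finally, any $\lambda(S)>2d_\bot+c$ lies above
the essential spectrum, so it has a positive, exponentially decaying eigenvector. \done

\section{Relaxation in local dynamic mean-field theory}
\label{sec:mf}

\subsection{Results}

\begin{theorem}\label{th:one}
Let $d_\bot=1$. In the ensemble {\rm(C)}, and in the ensemble {\rm(W)} with $T_+>T_1$,
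\begin{equation}
\Delta m(t)=t^{-3/2-3\kappa+o(1)},\qquad C(t)=t^{-3\kappa+o(1)}\qquad(t\to\infty),
\label{eq:main}
\end{equation}
where $\kappa=\kappa(T_+)$ is defined by {\rm(\ref{eq:Y})--(\ref{eq:kappa})}.
\end{theorem}

By Lemma \ref{lem:kappa}, the exponent $\psi=3/2+3\kappa$ approaches the universal value
$3/2$ at the clean critical point.

\begin{theorem}\label{th:high}
Let $d_\bot\ge2$. For any disorder and any $T$ in {\rm(\ref{eq:range})}, both $\Delta m(t)$
and $C(t)$ are at most $\exp[-b(\ln t)^{d_\bot}]$ for large $t$. Both are at least
$\exp[-A(\ln t)^{d_\bot}]$ if the disorder is continuous, or if it is binary and $T$ is
resonant.
\end{theorem}

The third theorem treats binary disorder at a sharply defined temperature. The decay is
still algebraic, but it need not have a single exponent.

\begin{theorem}\label{th:bin}
Let $d_\bot=1$ and let the disorder be binary.
\begin{itemize}
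\item[\rm(a)] For every $T\in(T_1,3)$ and large $t$,
$t^{-A}\le\Delta m(t)\le t^{-1/2-3\kappa(T)+o(1)}$. For almost every such $T$,
$\Delta m(t)\le t^{-3/2-3\kappa(T)+o(1)}$.
\item[\rm(b)] If $3|\ln p|<\mathop{\rm arsinh}(1-c)$, then $\ln\Delta m(t)/\ln t$ has no
limit for a dense $G_\delta$ set of temperatures in $(T_1,3)$.
\end{itemize}
\end{theorem}

The condition in (b) holds, for example, for $c=0.2$ and $p=0.8$.

The exponents in (\ref{eq:main}) have a simple origin. The amplitude of a nearly critical
island roughly obeys $\dot a=-ra-a^3+h$. It is still relaxing at time $t$ only if
$|r|\lesssim1/t$ and $h\lesssim t^{-3/2}$, and then $a\sim t^{-1/2}$. The first condition
has probability $1/t$. The second has probability $t^{-3\kappa/2}$ for each side of the
island. For $d_\bot\ge2$, it instead requires a void of volume $(\ln t)^{d_\bot}$. The
proofs below use neither a single-mode approximation nor the independence of the islands.

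\subsection{Upper bounds in Theorem \ref{th:one}}

Put $w=m-u\in[0,1]$ and $\xi=Kw/T$, so that $cw_x/T\le\xi_x\le3/2$. The addition theorem
gives $\tanh(\ath u+\xi)-u\le(1-u^2)\tanh\xi\le(1-u^2)(\xi-b\xi^3)$. In any dimension,
therefore,
\begin{equation}
\gamma\dot w\le-Mw-bw^3 .
\label{eq:w}
\end{equation}
The vector $\omega(t)=\rme^{-tH}u$ also lies in $[0,1]$, by (\ref{eq:Mu}). It solves
$\gamma\dot\omega=-M\omega$, and (\ref{eq:Gbound}) gives
\begin{equation}
C_0(t)\le Tu_0^{-3}\omega_0(t).
\label{eq:Comega}
\end{equation}

Now let $d_\bot=1$ and $\ell=\lceil\ln^2t\rceil$. Except with probability $A\rme^{-b\ell}$,
each of the intervals $[-\ell,-1]$ and $[1,\ell]$ contains at least $b\ell$ seed sites. Let
$x_\pm$ be the outermost ones, and $\Lambda=(x_-,x_+)$. Let $W$ solve
$\gamma\dot W=-M_\Lambda W-bW^3$ with $W(0)=1$. Let $B$ solve $MB=0$ in $\Lambda$ with $B=1$
at $x_\pm$. Both are non-negative, so $W+B$ is a supersolution of (\ref{eq:w}), and
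$w\le W+B$.

To bound $B$, write it as $B^++B^-$, where $B^\pm$ vanishes at $x_\mp$. Put $f=B^+/u$ and
$j_x=u_xu_{x+1}(f_{x+1}-f_x)$. For $x\in\Lambda$,
\[
j_x-j_{x-1}=u_x(Mu)_xf_x\ge u_x^4f_x .
\]
Since $j_{x_-}\ge0$, we get $j_x\ge u_x^4f_x$ and hence $f_{x+1}\ge(1+u_x^3)f_x$. Thus $f$
grows by a factor of at least $1+a_0^3$ at each seed site, while $f_{x_+}\le1/a_0$. The same
argument applies to $B^-$, and so $B_0\le A\rme^{-b\ell}$.

To bound $W$, let $\nu$ be the smallest eigenvalue of $M_\Lambda$. It satisfies
$1/\nu\le\mathop{\rm tr}M_\Lambda^{-1}\le\sum_{|x|\le\ell}\chi_x$. For
$U=\sum_x\gamma_xW_x^2$, the Cauchy--Schwarz inequality gives
$\dot U\le-b\nu U-bU^2/\ell$. Using the second term up to time $t/2$ and the first
afterwards, we find
\[
W_0(t)\le A(\ell/t)^{1/2}\rme^{-b\nu t}.
\]
If $\chi_x<t/\ell^2$ for all $|x|\le\ell$, then $\nu t\ge\ell/3$. A union bound yields
\begin{equation}
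\Delta m(t)\le A\ell^{3/2}t^{-1/2}\,\Prob(\chi_0\ge t/\ell^2)+A\rme^{-b\ell}.
\label{eq:reduction}
\end{equation}
This holds for any disorder, with constants that are locally uniform in $T$. Together with
(\ref{eq:chitail}), it gives the upper bound on $\Delta m$.

Without the cubic term, the same argument shows that $\omega_0(t)\le A\rme^{-b\ell}$ outside
an event of probability at most $t^{-1-3q+o(1)}$. By (\ref{eq:utail}), this probability
bound persists if we add the event $u_0<\rme^{-b\ell/6}$. Call the union ${\cal E}$. Outside
${\cal E}$, (\ref{eq:Comega}) makes $C_0(t)$ smaller than any power of $t$. By
(\ref{eq:Cchi}) and (\ref{eq:chitail}), the contribution of ${\cal E}$ to $C(t)$ is at most
\[
T\,\E[\chi_0;{\cal E}]\le Tt\,\Prob({\cal E})+T\,\E[\chi_0;\chi_0>t]\le t^{-3q+o(1)} .
\]
Letting $q\uparrow\kappa$ gives the upper bound on $C$.

\subsection{Slow islands}

All lower bounds come from one deterministic statement. Let $\Lambda$ be finite and
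connected. Let $\phi>0$ be the eigenvector of $K_\Lambda$ for $\lambda_\Lambda$, normalized
so that its maximum is $\phi_{x_*}=1$. Let $F$ be the sum of $\phi_x$ over all bonds from
$x\in\Lambda$ to the complement of $\Lambda$. For $t\ge1$, call $\Lambda$ a {\em $t$-trap}
if
\begin{equation}
T-1/t\le\lambda_\Lambda\le T,\qquad F\le t^{-3/2}/100 .
\label{eq:trap}
\end{equation}

\begin{lemma}\label{lem:trap}
In a $t$-trap, $w_{x_*}(t)\ge t^{-1/2}/10$ and $\chi_{x_*}\ge bt/|\Lambda|$, whatever the
couplings outside $\Lambda$.
\end{lemma}

\pf Since $\tanh\xi\ge\xi-\xi^3/3$ and $1/T+1/3<1$, the function
$t^{-1/2}\rme^{-t'/t}\phi$ of time $t'$, extended by zero, is a subsolution of
(\ref{eq:mf}). Thus $m_{x_*}(t)\ge\rme^{-1}t^{-1/2}$.

Pairing the stationary equation with $\phi$ gives
$T\langle\phi,\ath u\rangle\le\lambda_\Lambda\langle\phi,u\rangle+F$. Hence
$\langle\phi,u^3\rangle\le3F/T$, and $\phi_xu_x\le t^{-1/2}/4$ on $\Lambda$. This proves the
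first claim, since $\rme^{-1}-1/4>1/10$. It also gives
\[
\langle\phi,M_\Lambda\phi\rangle
=\sum_x(T-\lambda_\Lambda+\gamma_xu_x^2)\phi_x^2\le A|\Lambda|/t .
\]
The second claim follows from the Cauchy--Schwarz inequality
$\phi_{x_*}^2\le\chi_{x_*}\langle\phi,M_\Lambda\phi\rangle$. \done

Suppose that a given set $\Lambda$ is a $t$-trap with probability $P_t$. Translation
invariance and (\ref{eq:Cchi}) then give
\begin{equation}
\Delta m(t)\ge\frac{P_t}{10|\Lambda|\sqrt t},\qquad
C(\tau)\ge\frac{\tau P_t}{|\Lambda|}\quad\mbox{at }\tau=\frac{bt}{|\Lambda|}.
\label{eq:lower}
\end{equation}
Below, $|\Lambda|$ is always at most a power of $\ln t$.

\subsection{Lower bounds in Theorem \ref{th:one}}
\label{sec:lower}

By (\ref{eq:lower}), it suffices to find traps with $P_t\ge bt^{-1-3\kappa-4\epsilon}$ for
every $\epsilon>0$. They will consist of a core, which is tuned to criticality, and two
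arms, which screen it at the optimal cost. Fix $c_1\in(c,T_+-2)$ and put
$\sigma=(T_+-2-c_1)/5$. Call a site {\em weak} if $J_x\le c_1$. This has probability
$p_1>0$.

\medskip\noindent{\em Blocks.} Evaluate $Y_n$ at $T_+$. By (\ref{eq:Gamma}),
$\E Y_n^\kappa\ge1$. Since $\Gamma(0)<0$, values $Y_n\le\rme^{\alpha n}$ contribute at most
$1/2$ if $\alpha>0$ is small and $n$ is large. Split the remaining range
$[\rme^{\alpha n},3^n]$ into $O(n)$ dyadic intervals. This gives some $z\ge\rme^{\alpha n}$
with $\Prob(Y_n\ge z)\ge bz^{-\kappa}/n$.

On this event, select the subinterval of $[1,n]$ on which $T_+-K$ has the largest
determinant. There are at most $n^2$ choices. Hence, for some length $N$, the following
holds with probability at least $bz^{-\kappa}/n^3$: we have $Y_N\ge z$, and deleting either
end site does not increase the determinant. By Cramer's rule, $g=(T_+-K_{[1,N]})^{-1}$ then
has $g(1,1)\le1$, $g(N,N)\le1$ and $g(1,N)\le1/z$. For large $n$, the probability exceeds
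$2z^{-\kappa-\epsilon}$.

By continuity, for $T'<T_+$ sufficiently close to $T_+$, with probability at least
$z^{-\kappa-\epsilon}$ the matrix $T'-K_{[1,N]}$ is positive definite and its inverse $g'$
satisfies
\begin{equation}
g'(1,1),\ g'(N,N)\le1+\sigma,\qquad g'(1,N)\le2/z .
\label{eq:block}
\end{equation}
We call such a stretch of $N$ sites a block. We take $T'>T_+-\sigma$, and in case (W) also
$T'>\max(T_-,T_1)$. The number $z$ can be made arbitrarily large. None of $z$, $N$ and $T'$
depends on $t$.

\medskip\noindent{\em Arms.} An arm consists of weak sites numbered $0,\dots,n_b$, with one
block between each consecutive pair. Put $\theta=4/(\sigma z)<1$. Define $f=\theta^j$ on
weak site $j$, and extend $f$ into the blocks by solving $(T'-K)f=0$ there. At weak site
$j$, (\ref{eq:block}) gives
\[
(T'-K_{\rm arm})f\ge\theta^j\left[2+4\sigma-2(1+\sigma)-\frac2z(\theta+\theta^{-1})\right]
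\ge\sigma\theta^j .
\]
At weak site 0 one neighboring block is absent, and the left side is at least 1. The
positivity criterion therefore yields
\begin{equation}
(\lambda-K_{\rm arm})^{-1}\one_0\le f\qquad\mbox{for all }\lambda\ge T' .
\label{eq:arm}
\end{equation}

Let $\Lambda$ consist of a core interval with an arm attached, by its site 0, at each end.
If $\lambda_\Lambda\ge T'$, then (\ref{eq:arm}) gives $\phi\le f$ on the arms, so
$F\le2\theta^{n_b}$. Choose the smallest $n_b$ with $2\theta^{n_b}\le t^{-3/2}/100$. Then
$n_b=\frac32\ln t/\ln(\sigma z/4)+O(1)$. For large $z$, the two arms occur with probability
at least
\begin{equation}
\left[p_1^{\,n_b+1}z^{-(\kappa+\epsilon)n_b}\right]^2\ge bt^{-3\kappa-4\epsilon}.
\label{eq:armprob}
\end{equation}
It remains to show that, given the arms, we have $\lambda_\Lambda\ge T'$ and
$T-1/t\le\lambda_\Lambda\le T$ with probability at least $b/t$.

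\medskip\noindent{\em The core in case} (C). Take a core of $L$ sites and put
$\epsilon_1=\min(\epsilon_0,c_1-c)$. Write its couplings as $J_x=s+\xi_x$, with $\xi=0$ on
the first site, $\xi_x\in[0,\epsilon_1]$ on the others, and $s\in[c,1-\epsilon_1]$. The
probability density in these variables is bounded below.

At $s=c$ the whole core is weak. The positivity criterion, with $f$ extended by 1 on the
core, then gives $\lambda_\Lambda<T'$. At $s=1-\epsilon_1$ the core has the couplings of a
seed, so $\lambda_\Lambda>T$. Moreover, $\lambda_\Lambda$ increases with $s$, with slope at
most 1. For large $t$ it therefore lies in $[T-1/t,T]$ on an $s$-interval of length at
least $1/t$.

\medskip\noindent{\em The core in case} (W). Choose $T''\in(T',T_+)$ and take the
configuration given by Lemma \ref{lem:res} at $T''$. A sufficiently long piece $I$ of it has
$\lambda_I>T'$. The core is this piece with a pad of $R$ defects at each end. Its largest
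eigenvalue is at most $T''$, since $\Phi$ is a supersolution. A pad together with its arm
has largest eigenvalue below $T'$, as one sees by extending $f$ by 1 on the pad.

Choose $\zeta_1,\zeta_2$ with $\zeta_1^2+\zeta_2^2=1$ and increments at most $A/R$, such
that $\zeta_1=1$ on $I$ and $\zeta_1=0$ on the arms. The standard localization identity
\[
\langle\phi,K\phi\rangle=\sum_{i=1,2}\Big\{\langle\zeta_i\phi,K\zeta_i\phi\rangle
+\sum_{\langle xy\rangle}[\zeta_i(x)-\zeta_i(y)]^2\phi_x\phi_y\Big\}
\]
gives $T'<\lambda_\Lambda\le T''+A/R^2$. Fix $R$ so that the right side is below $T_+$. The
core then has a fixed positive probability. For large $t$, the temperature falls into
$[\lambda_\Lambda,\lambda_\Lambda+1/t]$ with probability $1/[t(T_+-T_-)]$. This completes
the proof of Theorem \ref{th:one}. \done

\subsection{Two or more uncorrelated directions}
\label{sec:high}

We now prove Theorem \ref{th:high}. By (\ref{eq:utail}), $u\ge t^{-1/4}$ on the whole cube
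$|x|_\infty\le5t$, except with probability $At^{d_\bot}\exp[-b(\ln t)^{d_\bot}]$. Since
$d_\bot\ge2$, the prefactor can be absorbed by decreasing $b$. Outside this exceptional
event, (\ref{eq:Mu}) gives $Hu\ge bt^{-1/2}u$ on the cube. Also $(2d_\bot\rme+1)/T<4$. Hence
\[
V_x(t')=t^{1/4}\rme^{-bt'/\sqrt t}\,u_x+\rme^{4t'+|x|_\infty-5t}
\]
satisfies $\dot V\ge-HV$ on the cube. It is at least 1 initially, and at all times outside
the cube. Thus $w_0(t)$ and $\omega_0(t)$ are at most $t^{1/4}\rme^{-b\sqrt t}+\rme^{-t}$.

This gives the upper bound on $\Delta m$. For $C$ we use (\ref{eq:Comega}) outside the
exceptional event. On that event we use $C_0\le Tu_0^{-2}$ and the Cauchy--Schwarz
inequality, noting that $\E u_0^{-4}<\infty$ by (\ref{eq:utail}).

The following construction for the lower bound works for every $d_\bot\ge1$. Choose
$c_1\in(c,T-2d_\bot)$ and define weak sites as before. Let $\Lambda$ be a cubic core of side
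$O(\ln t)$, surrounded by a shell of weak sites of thickness $R$. If
$\lambda_\Lambda\ge T-1/t$, then in the shell
\[
\phi_x\le\frac{2d_\bot}{\lambda_\Lambda-c_1}\max_{y\sim x}\phi_y .
\]
For large $t$ the prefactor is bounded away from 1, so $\phi$ decays exponentially across
the shell. The condition on $F$ in (\ref{eq:trap}) thus holds for $R=A\ln t$. Such a shell
has probability at least $\exp[-A(\ln t)^{d_\bot}]$.

For continuous disorder we tune a core of side $L$ as in section \ref{sec:lower}, at the
cost of a factor $b/t$. For binary disorder at a resonant $T$, we prescribe the resonant
configuration on a core of side $A\ln t$. Using $\Phi$ as a supersolution, and its
restriction to the core as a trial function, gives $T-1/t\le\lambda_\Lambda\le T$. In both
cases $P_t\ge\exp[-A(\ln t)^{d_\bot}]$, and (\ref{eq:lower}) completes the proof. \done

\subsection{Binary disorder at fixed temperature}

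Finally, we prove Theorem \ref{th:bin}. The lower bound in (a) is the construction just
given, with $d_\bot=1$, combined with Lemma \ref{lem:res}. The upper bound for every $T$
follows from (\ref{eq:reduction}) and the first part of Lemma \ref{lem:chi}.

By Theorem \ref{th:one}, the sum $\sum_n2^{n[3/2+3\kappa(T_+)-\epsilon]}\Delta m(2^n)$ is
integrable over the window $[T_-,T_+]$. It is therefore finite for almost every $T$ in it.
Take all rational windows and rational $\epsilon>0$. The last claim of (a) then follows from
the monotonicity of $\Delta m$ in $t$ and the right-continuity of $\kappa$.

For (b), take $T=\lambda(S)\in(T_1,3)$ and write $T-c=2\cosh\mu$. Let $\Lambda$ be the
smallest interval containing $S$, with $R$ defects added on each side. Then
$0\le T-\lambda_\Lambda\le A\rme^{-2\mu R}$. In the added pieces $\phi$ decays at a rate of
at least $\mu'$, where $2\cosh\mu'=\lambda_\Lambda-c$ and $\mu'\to\mu$ as $R\to\infty$. So
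$\Lambda$ is a $t$-trap for $R=\lceil(3/2+\epsilon)\mu^{-1}\ln t\rceil$ and large $t$. It
has probability $bp^{2R}$, which gives
\[
\Delta m(t)\ge t^{-1/2-3|\ln p|/\mu-o(1)} .
\]
Since $\mu>\mathop{\rm arsinh}(1-c)$, the hypothesis puts the exponent
$1/2+3|\ln p|/\mu$ below some $\psi_1<3/2$ that does not depend on $S$.

The function $\psi_t(T)=-\ln\Delta m(t)/\ln t$ is continuous in $T$. Indeed, $\E m_0(t)$ is
continuous in $T$, and it converges locally uniformly as $t\to\infty$ by
(\ref{eq:reduction}). For each $n$, the set of $T$ with $\psi_t<\psi_1$ for some $t>n$ is
therefore open, and it is dense by Lemma \ref{lem:res}. The set of $T$ with $\psi_t>3/2$ for
some $t>n$ is also open, and it is dense by (a). By Baire's theorem, the intersection of all
these sets is a dense $G_\delta$ set. On it, $\psi_t$ has no limit. \done

\section{Scaling arguments for short-range interactions}
\label{sec:scaling}

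We now apply the same mechanism to the short-range model. The results of this section are
predictions and are not proved.

Let $\tilde\beta,\tilde\gamma,\tilde\delta,\tilde\nu,\tilde z$ be the critical exponents of
a single island. Consider an island at distance $r$ from its own critical temperature, in
the field $h$ of the ordered islands. By dynamic scaling, its contribution to a relaxing
observable is
\begin{equation}
t^{-a/(\tilde z\tilde\nu)}\,
X\left(r\,t^{1/(\tilde z\tilde\nu)},\,h\,t^{\tilde\beta\tilde\delta/(\tilde z\tilde\nu)}\right).
\label{eq:scalingform}
\end{equation}
Here $a=\tilde\beta$ for the magnetization, $a=2\tilde\beta$ for the autocorrelation
function of a single spin, and $a=-\tilde\gamma$ for that of a whole plane.

We assume that $X$ decays rapidly for large arguments and that $r$ has a smooth
distribution. For $d_\bot=1$, we also assume that the field from each side is below $h$ with
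probability $h^\kappa$. This now serves as the definition of $\kappa$. Averaging
(\ref{eq:scalingform}) gives
\begin{equation}
\psi=\frac{1+a+2\kappa\tilde\beta\tilde\delta}{\tilde z\tilde\nu}.
\label{eq:psigeneral}
\end{equation}
With mean-field exponents, this reproduces both parts of Theorem \ref{th:one}. For
two-dimensional Ising islands, $\tilde\beta=1/8$, $\tilde\delta=15$, $\tilde\nu=1$ and
$\tilde z\approx2.17$ \cite{NB}. The single-spin autocorrelation function should then
approach its limit with
\begin{equation}
\psi=\frac{5+15\kappa}{4\tilde z}\approx0.58+1.73\,\kappa .
\label{eq:psiising}
\end{equation}
For $d_\bot\ge2$, a slow island again needs a void of radius proportional to $\ln t$. We
therefore expect the form of decay found in Theorem \ref{th:high}.

\section{Conclusions}
\label{sec:concl}

At late times, the relaxation in the tail of a smeared transition is carried by islands that
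are both nearly critical and screened from all ordered islands. For the local mean-field
equations with $d_\bot=1$, we have proved that this gives $\psi=3/2+3\kappa$. The first term
is universal. The second is fixed by a linear recursion and vanishes with an essential
singularity at $T_c^0$. For $d_\bot\ge2$, screening is so improbable that the decay is faster
than any power. The independent-island approximation thus fails there at the longest times.

The published fits are $1.78$, $2.20$ and $3.31$ for the mean-field magnetization
\cite{FSV}, and $0.80$, $0.90$ and $1.23$ for the short-range autocorrelation function
\cite{HKV}. They lie above our limiting values $3/2$ and $0.58$. However, they increase
towards $T_c^0$, whereas $\kappa$ decreases. We suspect that they are effective exponents,
influenced by the stretched exponential regime, which lasts longer closer to $T_c^0$. They
were also obtained for binary disorder at fixed temperature, where Theorem \ref{th:bin} shows
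that an asymptotic exponent need not exist. Simulations with continuous disorder would
provide a cleaner test.

Open problems include a proof of (\ref{eq:psiising}) for Glauber dynamics and the
calculation of the coefficient of $(\ln t)^{d_\bot}$ in Theorem \ref{th:high}.

\end{document}
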